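# Boundedly ambiguous vector addition systems can be disambiguated and complemented

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a boundedly ambiguous vector addition system with states (VASS) under reachability acceptance, we construct unambiguous VASS for its language and for the complement of its language. Hence universality, inclusion, equivalence and regularity are decidable for such systems. This was previously known for coverability acceptance only. The same proof shows that weakly unambiguous Parikh automata are closed under complement and union. It also proves a 2026 conjecture of Blondin et al. on partially ordered Parikh automata.

## 1. Introduction

A *VASS* $V$ has a finite set $Q$ of states, an initial state $q_0$, a set $F$ of final states, and a finite set $T$ of transitions $(p,a,\mathbf z,q)$ with label $a\in\Sigma\cup\{\varepsilon\}$ and effect $\mathbf z\in\mathbb Z^d$. A *run* is a path along which the $d$ counters stay nonnegative. It is *accepting* if it leads from $q_0(\mathbf 0)$ to $q(\mathbf 0)$ for some $q\in F$. The language $L(V)$ consists of the labels of accepting runs.

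The VASS is *$r$-ambiguous* if every word labels at most $r$ accepting runs. It is *unambiguous* if this holds for $r=1$, and *boundedly ambiguous* if it holds for some $r$.

This *reachability acceptance* subsumes the other usual conditions. By Fact 3 below, any semilinear set of final configurations can be simulated with $\varepsilon$-transitions without changing the number of accepting runs. This includes upward-closed sets, that is, *coverability acceptance*.

A *Parikh automaton* is an $\varepsilon$-free finite automaton whose transitions carry vectors in $\mathbb N^d$. A path from the initial state to a final state is accepting if its sum lies in a given semilinear set. Parikh automata with at most one accepting path per word are called *weakly unambiguous*. A Parikh automaton is *partially ordered* if no cycle visits two different states.

### Previous results

Language equivalence of VASS is undecidable in general and decidable for deterministic VASS [AK76, May81]. Between these cases, the known positive results on ambiguity concern coverability acceptance:

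- Czerwiński, Figueira and Hofman [CFH20] proved that universality of unambiguous VASS is ExpSpace-complete.
- Czerwiński and Hofman [CH25] proved that the complement of a boundedly ambiguous coverability language is a VASS language. They deduced that inclusion and equivalence are Ackermann-complete.
- Czerwiński and Orlikowski [CO25] proved that regularity of boundedly ambiguous coverability languages is decidable.

These results assume an upward-closed set of final configurations. To my knowledge, all these problems were open for reachability acceptance, even universality of unambiguous VASS.

Parikh automata whose *underlying finite automaton* is unambiguous are closed under Boolean operations, by Cadilhac, Finkel and McKenzie [CFM13]. For the larger weakly unambiguous class, Bostan, Carayol, Koechlin and Nicaud [BCKN20] decided inclusion using holonomic series, but closure under complement and union remained open. Blondin et al. [BCC+26, §5.2] conjecture closure under complement for weakly unambiguous partially ordered Parikh automata.

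### New results

**Theorem A.** *Given a boundedly ambiguous VASS $V$, one can compute $\varepsilon$-free unambiguous VASS for $L(V)$ and for $\Sigma^*\setminus L(V)$.*

**Corollary B.** *The languages of unambiguous VASS form an effective Boolean algebra. Given a boundedly ambiguous VASS $V$ and an arbitrary VASS $V'$, one can decide whether $L(V')\subseteq L(V)$ and whether $L(V)$ is regular. In particular, universality and equivalence of boundedly ambiguous VASS are decidable.*

**Theorem C.** *Given a boundedly ambiguous Parikh automaton, one can compute weakly unambiguous Parikh automata for its language and for the complement. If the input is partially ordered, so are the outputs.*

Bounded ambiguity cannot be relaxed to linear ambiguity. The standard Parikh automaton that guesses one faulty instruction in a purported computation of a two-counter machine has $O(n)$ accepting runs on words of length $n$, and its universality is undecidable.

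We prove no complexity upper bound. Equivalence is Ackermann-hard already for deterministic VASS [CH25].

### Method

We start from an idea in Keskin and Meyer's solution of regular separability [KM24]. They decompose a VASS until it is *perfect*. They then exploit that Lambert's iteration lemma [Lam92] constrains only the Parikh image of the cycles placed between the pumping sequences. By arranging these cycles suitably, they obtain runs that a given finite automaton cannot distinguish.

We apply this idea with the labelling in place of the finite automaton. After decomposition, two different cycles at one state with the same letters can be rearranged into exponentially many accepting runs on one word. Bounded ambiguity rules this out. As a result, a run is described by a bounded number of *cut positions* in the word (Section 4).

The main new step is to locate these positions without ambiguity (Section 5). Bounded ambiguity and Leroux's inductive invariants yield monotone Presburger functions that indicate where the cuts can be. A bounded number of nested threshold searches then produces a canonical list of candidates. An unambiguous VASS can perform these searches and test every candidate (Section 6).

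## 2. Results used

**Fact 1** (perfect decompositions). *For every VASS language $L$ one can compute a regular language $R\supseteq L$ with the following property. If all powers of a word $u$ are factors of words of $R$, then $u$ is a factor of a word of $L$.*

This is the form in which we use the decomposition and the iteration lemma. It is the main theorem of Czerwiński, Hofman and Zetzsche [CHZ18], applied to their "factor inclusion" predicate with $K=\{u\}$.

A *net* is a finite set of pairs $(\mathbf u,\mathbf v)\in\mathbb N^e\times\mathbb N^e$. Each pair gives the steps $\mathbf u+\mathbf z\to\mathbf v+\mathbf z$ for $\mathbf z\in\mathbb N^e$. We say that it *consumes* $\mathbf u$ and *produces* $\mathbf v$.

**Fact 2** (Leroux [Ler11]; see also [BLS26, §3.3]). *Let $X,Y\subseteq\mathbb N^e$ be Presburger sets such that a given net has no run from $X$ to $Y$. Then some Presburger set contains $X$, is closed under $\to$, and is disjoint from $Y$.*

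This is usually stated for vector addition systems. To obtain it for nets, split each transition into consumption and production using control places. Then restrict the invariant to configurations in which no transition is in progress.

**Fact 3** [ES69, Ito69]. *Every Presburger set is effectively a finite disjoint union of linear sets with linearly independent periods.*

**Fact 4.** *Reachability between Presburger sets in a net is decidable* [May81]. *It is decidable whether two VASS languages are separated by a regular language* [KM24].

We encode elements of finite sets as unit vectors, so that nets and Presburger formulas can handle finite data.

## 3. Types, patterns and selectors

### Types

Let $M$ be a finite monoid and $D\ge1$. A *type* is a triple
$$s=(\mu(s),\mathrm{pre}(s),\mathrm{post}(s))\in\mathbb M:=M\times\mathbb N^D\times\mathbb N^D .$$
Its effect is $\mathrm{eff}(s)=\mathrm{post}(s)-\mathrm{pre}(s)$. Think of $s$ as a transition that consumes $\mathrm{pre}(s)$ and produces $\mathrm{post}(s)$. Sequential composition makes $\mathbb M$ a monoid:
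$$\mu(st)=\mu(s)\mu(t),\qquad \mathrm{eff}(st)=\mathrm{eff}(s)+\mathrm{eff}(t),$$
$$\mathrm{pre}(st)=\max\bigl(\mathrm{pre}(s),\ \mathrm{pre}(t)-\mathrm{eff}(s)\bigr).$$
Write $s\preceq t$ if $\mu(s)=\mu(t)$, $\mathrm{eff}(s)=\mathrm{eff}(t)$ and $\mathrm{pre}(s)\le\mathrm{pre}(t)$. The product is Presburger definable and monotone for $\preceq$.

A *typing* of a finite alphabet $A$ is a morphism $\tau:A^*\to\mathbb M$ with a *length coordinate*, in which every letter consumes $0$ and produces $1$. In particular, $\tau(u)\preceq\tau(v)$ implies $|u|=|v|$. The definitions below refer to a fixed typing.

### Patterns

Throughout, $n$ denotes $|w|$. The *positions* of $w$ are $0,\dots,n$. We write $w[i,j]$ for the factor between positions $i$ and $j$, which is empty if $i\ge j$.

A *pattern* with $k$ cuts is a Presburger set $S\subseteq\mathbb M^{k+1}$ that is downward closed under componentwise $\preceq$. A *solution* of $S$ in $w$ is a tuple of positions $x_1\le\dots\le x_k$, its *cuts*, such that
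$$\bigl(\tau(w[0,x_1]),\tau(w[x_1,x_2]),\dots,\tau(w[x_k,n])\bigr)\in S .$$
The pattern is *bounded* if there is an $r$ such that every word has at most $r$ solutions.

### Selectors

A *test* $\varphi(w;i_1,\dots,i_m)$ is a Presburger condition on the types $\tau(w[i,j])$, where $i,j$ range over $0,i_1,\dots,i_m,n$. Because of the length coordinate, every Presburger condition on the positions themselves is a test.

A test $\varphi(w;\bar\imath,\bar\jmath)$ is *functional* if for all $w$ and $\bar\imath$ exactly one tuple of positions $\bar\jmath$ satisfies it. We call this tuple the *witness*.

- A *U-predicate* $P(w;\bar\imath)$ is given by a functional test and a second test $\psi$. It holds if $\psi(w;\bar\imath,\bar\jmath)$ holds for the witness $\bar\jmath$.
- A *selector* $f(w;\bar\imath)$ is the first component of the witness of a functional test.
- A *U-language* is a U-predicate without position arguments.

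**Lemma 1.**

1. *Tests are U-predicates, and U-predicates are closed under Boolean operations.*
2. *Presburger definable functions from positions (and $n$) to positions are selectors. Substituting selectors into a U-predicate or a selector yields a U-predicate or a selector, respectively.*
3. *Let $P$ be a U-predicate such that $P(w;\bar\imath,t)$ implies $P(w;\bar\imath,t')$ whenever $t\le t'$. Then $\min(\{t: P(w;\bar\imath,t)\}\cup\{n\})$ is a selector.*

*Proof.* For (1) and (2), concatenate the witnesses.

For (3), the witness consists of $t$, the position $t^-=\max(t-1,0)$, and the witnesses for $P$ at $t$ and at $t^-$. We require that $t=n$ or $P$ holds at $t$. We also require that $t=0$ or $P$ fails at $t^-$. By monotonicity, exactly the stated minimum meets both requirements. ∎

The core of the paper is the following result, proved in Section 5.

**Theorem 2** (selection). *Given a bounded pattern $S$, one can compute finitely many selectors $p_0(w),\dots,p_\ell(w)$ such that, in every word $w$, every cut of every solution is among them. The set of words that have a solution is effectively a U-language.*

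## 4. From VASS to bounded patterns

Fix an $r$-ambiguous VASS $V$. Call a strongly connected component *unambiguous* if it has at most one path with given endpoints and given label.

**Lemma 3.** *One can compute an equivalent $r$-ambiguous VASS in which every strongly connected component is unambiguous or is a simple cycle of $\varepsilon$-transitions. Its paths are copies of paths of $V$.*

*Proof.* The accepting runs of $V$ form a VASS language over the alphabet $T$. Apply Fact 1 to it, and intersect $R$ with the set of paths from $q_0$ to $F$. This preserves the property in Fact 1. If the result is empty, the claim is trivial.

Otherwise take a trim deterministic automaton for it. Read this automaton as a VASS, giving each edge the label and effect of the transition it carries. Its accepting runs correspond bijectively to those of $V$.

*Claim. If $\xi,\eta$ are cycles at the same state and $\xi\eta$ and $\eta\xi$ have the same label, then $\xi\eta=\eta\xi$.*

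Put $\gamma=\xi\eta$ and $\gamma'=\eta\xi$, viewed as words over $T$. They have the same length, label and effect. For every $h$, the word $\gamma'\gamma^h\gamma'$ is a cycle of the trim automaton. By Fact 1 it is a factor of an accepting run of $V$.

The counter vectors at the beginnings of its $h+2$ blocks form an arithmetic progression. The cycle $\gamma'$ can be executed from the first and the last of these vectors, hence from all of them. We may therefore replace any subset of the $h$ middle blocks by $\gamma'$. If $\gamma\ne\gamma'$, this gives $2^h$ accepting runs with the same label, which is impossible for $2^h>r$. So $\gamma=\gamma'$ as words over $T$, and by determinism also as paths. This proves the claim.

Now suppose a component is not unambiguous. Closing two offending paths by the same return path gives cycles $\xi\neq\eta$ at some state $p$ with the same label. They commute, so one is a proper prefix of the other. The remainder is a nonempty $\varepsilon$-labelled cycle $\zeta$ at $p$.

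By the claim, every cycle at $p$ commutes with $\zeta$, and is therefore a prefix of $\zeta\zeta\zeta\cdots$. The same then holds for every path from $p$ inside the component. So each state has exactly one outgoing transition in the component, and it is labelled $\varepsilon$. ∎

From now on, $V$ has the form given by Lemma 3. An unambiguous component has no nonempty $\varepsilon$-cycle. So the $\varepsilon$-paths of $V$ form a finite union of sets $u_0\zeta_1^*u_1\cdots\zeta_m^*u_m$. A positive power of a cycle is executable exactly when its first and last iterations are. Hence *reachability by $\varepsilon$-runs is effectively Presburger*.

A *step* is a path consisting of $\varepsilon$-transitions followed by one letter transition. It is *internal* if it starts and ends in the same component, and *external* otherwise. An internal step lies in an unambiguous component, so it is determined by its endpoints and its letter.

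For $w=a_1\cdots a_n$, let $\Gamma(w)$ be the layered graph on $Q\times\{0,\dots,n\}$ with an edge $(p,i-1)\to(q,i)$ for each internal step from $p$ to $q$ labelled $a_i$. This graph has at most one path between any two vertices.

**Lemma 4.** *Let $\Gamma$ be a finite layered graph with at most $N$ vertices per layer and at most one path between any two vertices. Its edges can be coloured with $N+N^2$ colours so that:*

- *edges leaving the same layer have different colours;*
- *every path is a concatenation of at most $11^N$ monochromatic paths.*

*Proof.* By induction on $N$, we colour some of the edges with $N$ colours, using each colour at most once per layer. We ensure that every path splits into at most $11^N$ pieces, each monochromatic or a single edge. This suffices, since the at most $N^2$ uncoloured edges in each layer can receive distinct further colours. The case $N=0$ is trivial.

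Take a longest path starting in the first nonempty layer, and call the layers it visits a *block*. Repeat from the first nonempty layer after this block, and so on. Give colour $N$ to the edges of the chosen paths. Deleting their vertices leaves a graph $\Gamma'$ with at most $N-1$ vertices per layer, which we colour inductively.

A path meets at most two blocks. Otherwise it would run from the first layer of a middle block to beyond that block, contradicting the choice of a longest path. Within a block, it meets the chosen path in a contiguous part, by uniqueness of paths.

So it consists of at most four paths of $\Gamma'$, two parts of chosen paths, and five single edges. Finally, $4\cdot 11^{N-1}+7\le 11^N$. ∎

We now write the colouring into the input word. Regular annotations are used for a related purpose in [CH25].

**Proposition 5.** *One can compute*

- *an alphabet $A$ with a typing $\tau$ and a letter-to-letter morphism $\pi:A^*\to\Sigma^*$,*
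- *a regular language $\mathrm{Ann}\subseteq A^*$ that $\pi$ maps bijectively onto $\Sigma^*$, and*
- *finitely many bounded patterns,*

*such that a nonempty $\hat w\in\mathrm{Ann}$ has a solution of one of the patterns if and only if $\pi(\hat w)\in L(V)$. If all internal steps use only transitions with nonnegative effects, then $\mathrm{pre}(\tau(a))=\mathbf 0$ for all $a\in A$.*

*Proof.* **Annotation.** Let $N=|Q|$. The letters of $A$ are the pairs $(a,\chi)$, where $a\in\Sigma$ and $\chi$ colours the internal steps labelled $a$ injectively with $N+N^2$ colours. Let $\pi(a,\chi)=a$.

A word $\hat w\in A^*$ describes a colouring of $\Gamma(\pi(\hat w))$. Call $\hat w$ *good* if this colouring is as in Lemma 4. The good words form a regular language, since a finite automaton can guess a path with too many colour changes. Let $\mathrm{Ann}$ contain the lexicographically least good word above each $w\in\Sigma^*$. This language is regular too.

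**Typing.** Besides the length coordinate, use a block of $d$ coordinates for each colour $\kappa$. In this block, the letter $(a,\chi)$ consumes the least vector from which its step of colour $\kappa$ can be executed. It produces that vector plus the effect of the step. If it has no step of colour $\kappa$, it consumes and produces $\mathbf 0$. This gives the last sentence of the proposition.

Let $P(\kappa,p,q)$ be the regular set of nonempty words in which every letter has a step of colour $\kappa$ and these steps form a path from $p$ to $q$. Choose the finite monoid part of $\tau$ to recognise all these sets and all singletons $\{(a,\chi)\}$.

**Patterns.** Let $\hat w\in A^+$. An accepting run on $\pi(\hat w)$ is, in a unique way, a sequence of $n$ steps followed by an $\varepsilon$-run. Its internal steps receive colours from $\hat w$. Cut $\hat w$ between any two consecutive letters, unless their steps are both internal and have the same colour. We call these the *canonical cuts* of the run.

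Let $S_k$ consist of the tuples $(s_0,\dots,s_k)$ for which there exist configurations $q_0(\mathbf z_0),\dots,q_{k+1}(\mathbf z_{k+1})$ and tags $\kappa_0,\dots,\kappa_k$, each a colour or "ext", such that:

1. $q_0(\mathbf z_0)$ is the initial configuration, and an $\varepsilon$-run leads from $q_{k+1}(\mathbf z_{k+1})$ to a final configuration.
2. No two consecutive tags are the same colour.
3. If $\kappa_i$ is a colour, then $\mu(s_i)$ indicates membership in $P(\kappa_i,q_i,q_{i+1})$. Moreover, on block $\kappa_i$ we have $\mathbf z_i\ge\mathrm{pre}(s_i)$ and $\mathbf z_{i+1}=\mathbf z_i+\mathrm{eff}(s_i)$.
4. If $\kappa_i=\text{ext}$, then $\mu(s_i)$ indicates a single letter $(a,\chi)$. Moreover, some external step labelled $a$ leads from $q_i(\mathbf z_i)$ to $q_{i+1}(\mathbf z_{i+1})$.

The set $S_k$ is Presburger and downward closed. For every $\hat w\in A^+$, good or not, its solutions are exactly the canonical cuts of those accepting runs on $\pi(\hat w)$ that have $k$ canonical cuts. The empty word has no solution. So every word has at most $r$ solutions.

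A run has fewer than $N$ external steps. Hence, if $\hat w$ is good, every accepting run has fewer than $N(11^N+1)$ canonical cuts. We take the patterns $S_k$ with $k<N(11^N+1)$. ∎

## 5. Proof of the selection theorem

### 5.1 Searching a grid

For $\sigma\in\{+,-\}^m$, write $y\le_\sigma y'$ if $\sigma_jy_j\le\sigma_jy'_j$ for all $j$. A function is *$\sigma$-monotone* if it is nondecreasing for $\le_\sigma$. For predicates we take false $<$ true.

A *box* is a set $B=\prod_j[\alpha_j,\beta_j]$ of integer points, with $\alpha_j\le\beta_j$. A point $y$ *hits* $B$ if $\alpha_j<y_j\le\beta_j$ for **some** $j$. We write $y\le_\sigma B$ if $y\le_\sigma y'$ for all $y'\in B$, and similarly $B\le_\sigma y$.

**Lemma 6.** *For each $\sigma\in\{+,-\}^m$, let $H_\sigma(w;y_1,\dots,y_m)$ be a U-predicate that is $\sigma$-monotone on $[0,n]^m$ for every $w$. One can compute a finite set $Y$ of $m$-tuples of selectors without position arguments that has the following property. For every $w$, every box $B\subseteq[0,n-1]^m$ on which no $H_\sigma$ is constant is hit by a point of $Y$.*

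*Proof.* We prove a stronger statement by induction on $m$. For every $w$ and every box $B\subseteq[0,n-1]^m$, there are $y\in Y$ and $\sigma$ such that one of the following holds:

- (a) $y$ hits $B$;
- (b) $H_\sigma(y)$ is true and $y\le_\sigma B$;
- (c) $H_\sigma(y)$ is false and $B\le_\sigma y$.

This suffices, because in cases (b) and (c) the predicate $H_\sigma$ is constant on $B$.

For $m=0$, let $Y$ contain the empty tuple. Then (b) or (c) holds.

Let $m\ge1$. For $\sigma\in\{+,-\}^{m-1}$ and $y\in[0,n]^{m-1}$, define
$$\theta_\sigma(y)=\min\bigl(\{t:H_{\sigma+}(y,t)\}\cup\{n\}\bigr),\qquad H'_\sigma(y)=H_{\sigma-}\bigl(y,\theta_\sigma(y)\bigr).$$
By Lemma 1, $\theta_\sigma$ is a selector and $H'_\sigma$ is a U-predicate. If $y\le_\sigma y'$, then $\theta_\sigma(y)\ge\theta_\sigma(y')$, so $(y,\theta_\sigma(y))\le_{\sigma-}(y',\theta_\sigma(y'))$. Thus $H'_\sigma$ is $\sigma$-monotone.

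Let $Y'$ be given by the induction hypothesis for the predicates $H'_\sigma$. Let $Y$ consist of the points
$$\bigl(y,\theta_\sigma(y)\bigr)\quad\text{and}\quad\bigl(y,\max(\theta_\sigma(y)-1,0)\bigr)\qquad(y\in Y',\ \sigma\in\{+,-\}^{m-1}).$$

Let $B=B'\times[\alpha,\beta]$. Take $y\in Y'$ and $\sigma$ as provided for $B'$, and put $\theta=\theta_\sigma(y)$. If $y$ hits $B'$ or $\alpha<\theta\le\beta$, then $(y,\theta)$ hits $B$. Otherwise one of four cases applies.

| Case for $B'$ | Threshold | Conclusion for $B$ |
|---|---|---|
| (b) | $\theta\le\alpha$ | $H_{\sigma+}(y,\theta)$ is true, since $\theta<n$, and $(y,\theta)\le_{\sigma+}B$ |
| (b) | $\theta>\beta$ | $H_{\sigma-}(y,\theta)=H'_\sigma(y)$ is true, and $(y,\theta)\le_{\sigma-}B$ |
| (c) | $\theta\le\alpha$ | $H_{\sigma-}(y,\theta)=H'_\sigma(y)$ is false, and $B\le_{\sigma-}(y,\theta)$ |
| (c) | $\theta>\beta$ | $H_{\sigma+}(y,\theta-1)$ is false, and $B\le_{\sigma+}(y,\theta-1)$ |

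In each case (b) or (c) holds for $B$. ∎

### 5.2 Presburger rank functions

Call a set *net-definable* if it has the form
$$\{\mathbf c:\exists\mathbf z,\mathbf z'.\ \mathbf z\to^*\mathbf z'\text{ and }(\mathbf c,\mathbf z,\mathbf z')\in P\}$$
for some net and some Presburger set $P$. Presburger sets and reachability relations of nets are net-definable. The class is closed under projection and, by taking disjoint unions of nets, under product, intersection and union. Emptiness is decidable by Fact 4.

**Lemma 7.** *Fact 2 also holds when $X$ and $Y$ are net-definable.*

*Proof.* Let $\mathcal N$ be the given net. Let $X$ be defined by $(\mathcal N_1,P_1)$ and $Y$ by $(\mathcal N_2,P_2)$. Consider the net on 5-tuples of vectors that runs $\mathcal N$ on the first component, $\mathcal N_1$ on the second and $\mathcal N_2$ on the fifth. It leaves the other two unchanged. By assumption it has no run from
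$$\{(\mathbf c,\mathbf z,\mathbf z',\mathbf t,\mathbf t):(\mathbf c,\mathbf z,\mathbf z')\in P_1\}\quad\text{to}\quad\{(\mathbf c,\mathbf z',\mathbf z',\mathbf t,\mathbf t'):(\mathbf c,\mathbf t,\mathbf t')\in P_2\}.$$
Let $J$ be the invariant given by Fact 2, and put
$$I=\{\mathbf c:\exists\mathbf z'\,\forall\mathbf t.\ (\mathbf c,\mathbf z',\mathbf z',\mathbf t,\mathbf t)\in J\}.$$
This set is Presburger, contains $X$, and is closed under $\mathcal N$.

Suppose $\mathbf c\in I\cap Y$, and let $\mathbf t\to^*\mathbf t'$ witness $\mathbf c\in Y$. Then $J$ contains some $(\mathbf c,\mathbf z',\mathbf z',\mathbf t,\mathbf t)$, hence also $(\mathbf c,\mathbf z',\mathbf z',\mathbf t,\mathbf t')$. This contradicts the choice of $J$. ∎

**Lemma 8.** *Let $\to$ be the step relation of a net on $\mathbb N^e$, and let $E$ be a net-definable binary relation on $\mathbb N^e$. Suppose there is no chain*
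$$\mathbf c_0\,E\,\mathbf c_0'\to^*\mathbf c_1\,E\,\mathbf c_1'\to^*\cdots\to^*\mathbf c_r\,E\,\mathbf c_r' . \tag{1}$$
*Then there is a Presburger function $\rho:\mathbb N^e\to[0,r]$ that is nondecreasing along $\to$ and strictly increasing along $E$. Such a function, with some finite range, can be computed without knowing $r$.*

*Proof.* Let $Z_i$ be the set of vectors from which some sequence of $\to$-steps and $E$-steps contains $i$ many $E$-steps. Each $Z_i$ is net-definable, and $Z_{r+1}=\emptyset$.

We construct Presburger sets $I_0,\dots,I_r$ that are closed under $\to$ and satisfy $I_i\cap Z_{r+1-i}=\emptyset$. Take $I_0=\mathbb N^e$. Given $I_i$ with $i<r$, no run leads from the net-definable image $E(I_i)$ to $Z_{r-i}$. So Lemma 7 yields a suitable $I_{i+1}\supseteq E(I_i)$.

Put $\rho(\mathbf c)=\max\{i:\mathbf c\in I_i\}$. This function is nondecreasing along $\to$. If $\mathbf c\,E\,\mathbf c'$, then $\mathbf c\in Z_1$, so $i=\rho(\mathbf c)<r$ and $\mathbf c'\in I_{i+1}$.

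For a given Presburger function with finite range, both properties are emptiness questions for net-definable sets. So a suitable function can be found by enumeration. ∎

### 5.3 Rank functions for a bounded pattern

**Lemma 9.** *The set $\tau(A^*)$ is net-definable.*

*Proof.* Consider the net on $M\times\mathbb N^D$ in which a letter $a$ multiplies the first component on the right by $\mu(\tau(a))$, consumes $\mathrm{pre}(\tau(a))$ and produces $\mathrm{post}(\tau(a))$.

A triple $(m,\mathbf u,\mathbf v)$ is the type of a nonempty word exactly when there is a nonempty run from $(1,\mathbf u)$ to $(m,\mathbf v)$ whose initial vector cannot be lowered. The latter means that, for each coordinate, some transition of the run consumes all tokens present in that coordinate.

Such a run consists of at most $D$ distinguished transitions separated by arbitrary runs. This is a net-definable condition. ∎

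The *shift net* acts on pairs $(s,t)\in\mathbb M^2$. It models moving a position to the right, where $s$ describes the factor on its left and $t$ the factor on its right. It has three kinds of transitions:

- (i) Add the same unit vector to $\mathrm{pre}(s)$ and $\mathrm{post}(s)$.
- (ii) Subtract the same unit vector from $\mathrm{pre}(t)$ and $\mathrm{post}(t)$.
- (iii) For a letter with type $(m_a,\mathbf u,\mathbf v)$ and for $m,m'\in M$, change $(\mu(s),\mu(t))$ from $(m,m_am')$ to $(mm_a,m')$. At the same time, consume $\mathbf u$ and produce $\mathbf v$ in both $\mathrm{post}(s)$ and $\mathrm{pre}(t)$.

**Lemma 10.** *In the shift net, $(s,t)\to^*(s',t')$ if and only if some word $v$ satisfies $s\,\tau(v)\preceq s'$ and $\tau(v)\,t'\preceq t$.*

*Proof.* Transitions (i) and (ii) satisfy the two relations with $v=\varepsilon$. Transition (iii) for a letter $a$ gives $s\tau(a)=s'$ and $\tau(a)t'=t$. The relations compose because the product is monotone.

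Conversely, let $v$ be given. Use (i) to raise $\mathrm{pre}(s)$ to $\mathrm{pre}(s')$. Now both $\mathrm{post}(s)$ and $\mathrm{pre}(t)$ are at least $\mathrm{pre}(\tau(v))$, so we can fire (iii) for the letters of $v$.

Choosing each $m'$ according to the remaining suffix of $v$, we reach $(s',t'')$, where $t''$ has the same monoid part and effect as $t'$. Moreover, $\mathrm{pre}(t'')=\mathrm{pre}(t)+\mathrm{eff}(\tau(v))\ge\mathrm{pre}(t')$. We finish with (ii). ∎

Fix a pattern $S$ with $k$ cuts and at most $r$ solutions per word, and fix $\ell\ge1$. Consider a word $w$ with *marks* $0=p_0\le\dots\le p_\ell=n$. Put $G(p)=\prod_{j=1}^\ell[p_{j-1},p_j]$. For $y\in G(p)$, define
$$\mathrm{conf}(w,p,y)=\bigl(\tau(w[p_{j-1},y_j]),\ \tau(w[y_j,p_j])\bigr)_{j=1}^{\ell}.$$
A box $\prod_j[\alpha_j,\beta_j]\subseteq G(p)$ *carries* a solution $x$ if some cut of $x$ is not a mark, and every cut that is not a mark lies in one of the intervals $(\alpha_j,\beta_j]$.

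**Lemma 11.** *For each $\sigma\in\{+,-\}^\ell$ one can compute a Presburger function $\rho_\sigma$, with finite range in $\mathbb N$, that has the following property for all $w$ and $p$. The map $y\mapsto\rho_\sigma(\mathrm{conf}(w,p,y))$ is $\sigma$-monotone on $G(p)$ and is nonconstant on every box that carries a solution.*

*Proof.* Take the net on $(\mathbb M^2)^\ell$ that acts on component $j$ by the shift net if $\sigma_j=+$, and by the reversed shift net if $\sigma_j=-$. By Lemma 10, $y\le_\sigma y'$ implies $\mathrm{conf}(w,p,y)\to^*\mathrm{conf}(w,p,y')$.

Let $E$ consist of all pairs $(\mathrm{conf}(w,p,y),\mathrm{conf}(w,p,y'))$ such that $y$ and $y'$ are the $\le_\sigma$-least and $\le_\sigma$-greatest corners of a box that carries a solution in $w$.

The relation $E$ is net-definable. To see this, distinguish cases by the order of the finitely many positions $p_j,\alpha_j,\beta_j,x_i$. The types of the factors between consecutive positions range over $\tau(A^*)$, which is net-definable by Lemma 9. All remaining requirements are Presburger conditions on these types.

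By Lemma 8, it remains to exclude a chain (1). Suppose one exists. For $i=0,\dots,r$, let the pair $\mathbf c_i\,E\,\mathbf c_i'$ come from a word $w^i$, marks $p^i$, a box $\prod_j[\alpha^i_j,\beta^i_j]$ and a solution $x^i$. We build one word in which all the $x^i$ are solutions.

**Gluing.** Fix $j$. Write the factor of $w^i$ between $p^i_{j-1}$ and $p^i_j$ as $f_ig_ih_i$, where $g_i$ is the part between $\alpha^i_j$ and $\beta^i_j$.

Suppose $\sigma_j=+$. Lemma 10, applied to component $j$ of $\mathbf c'_i\to^*\mathbf c_{i+1}$, gives words $v_i$ with
$$\tau(f_ig_iv_i)\preceq\tau(f_{i+1}),\qquad\tau(v_ig_{i+1}h_{i+1})\preceq\tau(h_i).$$
Put
$$W_j=f_0\,g_0\,v_0\,g_1\,v_1\cdots v_{r-1}\,g_r\,h_r .$$
By upward induction on $i$, the part of $W_j$ before $g_i$ has type $\preceq\tau(f_i)$. By downward induction, the part after $g_i$ has type $\preceq\tau(h_i)$.

If $\sigma_j=-$, the same construction with the indices in the order $r,\dots,0$ gives a word $W_j$ with the same two properties. Let $W=W_1\cdots W_\ell$.

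**Each $x^i$ is a solution in $W$.** The word $W$ arises from $w^i$ by replacing, for every $j$, the factors $f_i$ and $h_i$ by words of $\preceq$-smaller or equal type. These replacements preserve lengths. No cut of $x^i$ lies strictly inside a replaced factor. So the types between consecutive cuts can only decrease, and $S$ is downward closed.

**The $x^i$ are distinct.** Since lengths are preserved, all the $p^i$ equal the tuple of boundaries of $W_1,\dots,W_\ell$. Also, each $g_i$ occupies the same positions in $W$ as in $w^i$. Hence the intervals $(\alpha^i_j,\beta^i_j]$ are pairwise disjoint. Each $x^i$ has a cut that is not a mark, and all such cuts lie in its own intervals.

So $W$ has $r+1$ solutions, a contradiction. ∎

### 5.4 Proof of Theorem 2

Start with the marks $0$ and $n$. We add marks in rounds. All marks will be selectors without position arguments. By Lemma 1(2), we can keep them sorted as $p_0\le\dots\le p_\ell$.

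**One round.** Take the functions $\rho_\sigma$ from Lemma 11 for the current $\ell$. For $y\in[0,n]^\ell$, obtain $\bar y\in G(p)$ by moving each $y_j$ to the nearest point of $[p_{j-1},p_j]$. For each choice $\lambda$ of one value $\lambda_\sigma$ from the range of each $\rho_\sigma$, define
$$H^\lambda_\sigma(w;y)\iff\rho_\sigma(\mathrm{conf}(w,p,\bar y))\ge\lambda_\sigma .$$
These are $\sigma$-monotone U-predicates. Apply Lemma 6 for each of the finitely many $\lambda$. Add all coordinates of all resulting points as new marks.

**Progress.** Fix a word $w$ and a solution $x$. Let $\Phi$ be the number of pairs $i\le i'$ such that $[x_i,x_{i'}]$ contains no mark. Then $\Phi=0$ exactly when all cuts are marks. We show that a round decreases $\Phi$ if it is positive.

For each $j$, consider the cuts strictly between $p_{j-1}$ and $p_j$. If there are any, let $\alpha_j+1$ be the least and $\beta_j$ the greatest. Otherwise put $\alpha_j=\beta_j=0$. Then $B=\prod_j[\alpha_j,\beta_j]\subseteq[0,n-1]^\ell$, and the image of $B$ under $y\mapsto\bar y$ is a box that carries $x$.

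Let $\lambda_\sigma$ be the maximum of $\rho_\sigma(\mathrm{conf}(w,p,\bar y))$ over $y\in B$. By Lemma 11, no $H^\lambda_\sigma$ is constant on $B$. By Lemma 6, some new mark lies in some interval $(\alpha_j,\beta_j]$. This interval is nonempty, so it has the form $[x_i,x_{i'}]$ and contained no mark before. Thus $\Phi$ decreases.

After $k(k+1)/2$ rounds, every cut of every solution in every word is a mark. A word then has a solution exactly when some $k$-tuple of marks is a solution. By Lemma 1, this finite disjunction defines a U-language. ∎

## 6. From U-languages to unambiguous automata

**Proposition 12.** *Every U-language is effectively accepted by an $\varepsilon$-free unambiguous VASS. If $\mathrm{pre}(\tau(a))=\mathbf 0$ for all letters $a$, it is effectively accepted by a weakly unambiguous Parikh automaton. If moreover $M$ is trivial, this automaton can be chosen partially ordered.*

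*Proof.* Let the language be given by a functional test $\varphi(w;j_1,\dots,j_l)$ and a test $\psi$.

**Guessing the witness.** On reading the $i$-th letter, the automaton guesses the set of indices $h$ with $j_h=i$. Each index is guessed at most once, and an index that is never guessed has $j_h=0$. The control stores the sequence of nonempty sets guessed so far.

The guessed positions divide $w$ into at most $l+1$ factors. The condition $\varphi\wedge\psi$ is a Presburger condition on the stored sequence and the types of these factors. Exactly one guess satisfies it if $w$ is in the language, and none does otherwise. It remains to compute the types unambiguously. Their monoid parts are computed in the control, and each factor gets its own counters.

**Parikh automata.** If no letter consumes anything, then $\mathrm{pre}$ is always $\mathbf 0$ and $\mathrm{post}$ is a sum over the letters. This gives a weakly unambiguous Parikh automaton. Its acceptance condition may refer to the last state, because that state is determined by the transition counts. If $M$ is trivial, every transition is a self-loop or extends the stored sequence. So the automaton is partially ordered.

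**Computing types in general.** We temporarily allow guessed initial counter values and a final Presburger test. Fix a nonempty factor $a_1\cdots a_m$ and one coordinate, in which $a_i$ consumes $u_i$ and produces $v_i$. For $z\in\mathbb N$, put
$$z_i=z+\sum_{h<i}(v_h-u_h)-u_i\qquad(1\le i\le m).$$
The pre-value of the factor is the unique $z$ with $\min_iz_i=0$. Its post-value is then $z_m+v_m$.

The automaton guesses $z$ and the first index $i_0$ with $z_{i_0}=0$. It uses three counters:

- The first starts at $z$ and is never changed.
- The second starts at $z$. After $a_i$ it holds $z_i-1$ if $i<i_0$, and $z_{i_0}$ if $i\ge i_0$. The final test requires it to be $0$.
- The third starts at $0$. After $a_i$ with $i\ge i_0$, it holds $z_i-z_{i_0}$.

The increment $z_i-z_{i-1}=v_{i-1}-u_i$ depends only on the current and the previous letter, so ordinary transitions suffice. Exactly one guess $(z,i_0)$ keeps the counters nonnegative and passes the test. Counters of empty or unused factors are required to be $0$.

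The automaton thus starts from a vector $X=\sum_i\nu_i\mathbf g_i$, with fixed vectors $\mathbf g_i\ge\mathbf 0$ and guessed coefficients $\nu_i$. It must end in a Presburger set that depends on the last state.

Decompose these sets by Fact 3, and let the first transition guess the last state and the linear set. The final vector then has a unique representation $Z=\sum_i\nu'_i\mathbf g'_i$ with fixed nonzero vectors $\mathbf g_i'\ge\mathbf 0$. Here the base vector, if nonzero, is one of the $\mathbf g'_i$, and its coefficient is required to be $1$.

Each nonempty word of the language has exactly one successful triple $(\nu,\text{path},\nu')$, and other nonempty words have none. We can compute a constant $C$ such that transitions change counters by at most $C$, and such that in successful triples all $\nu_i$, all $\nu'_i$ and all entries of $Z$ are at most $Cn$.

**Starting and ending at zero.** We load $X$ quickly at the beginning of the word and unload $Z$ quickly at the end. Let $K=2C$ and define
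$$X(t)=\sum_i\min(\nu_i,Kt)\,\mathbf g_i,\qquad Z(t)=\sum_i\min(\nu'_i,K(n-t))\,\mathbf g'_i .$$
The $t$-th transition additionally adds $X(t)-X(t-1)$ and subtracts $Z(t-1)-Z(t)$.

To implement this, the VASS guesses the successive multipliers of each $\mathbf g_i$ as a sequence of the shape $K,\dots,K,j,0,\dots,0$ with $0\le j\le K$. For each $\mathbf g'_i$ it guesses a sequence of the reversed shape. The control checks these shapes deterministically, as well as the coefficient of the base vector. Such sequences of length $n$ correspond bijectively to their sums in $[0,Kn]$, so no ambiguity is introduced.

Let $\Delta(t)$ be the effect of the first $t$ original transitions. The new counter vector at time $t$ is
$$\mathbf c(t)=X(t)+\Delta(t)+Z(t)-Z .$$
We have $\mathbf c(0)=\mathbf 0$, $\mathbf c(n)=X+\Delta(n)-Z$ and $\mathbf c(t)\le X+\Delta(t)$. So every accepting run of the new VASS comes from a successful triple.

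Conversely, fix a successful triple and one coordinate. In this coordinate, $X(t)=X$ or $X(t)\ge Kt$. Likewise, $Z(t)=Z$ or $Z(t)\ge K(n-t)$. Using $Z=X+\Delta(n)$, we get the following lower bounds for $\mathbf c(t)$.

| | $Z(t)=Z$ | $Z(t)\ge K(n-t)$ |
|---|---|---|
| $X(t)=X$ | $X+\Delta(t)$ | $(K-C)(n-t)$ |
| $X(t)\ge Kt$ | $(K-C)t$ | $(K-2C)n$ |

All four bounds are nonnegative, so the triple gives an accepting run.

Finally, use an initial state without incoming transitions, and make it final exactly when $\varepsilon$ is in the language. ∎

## 7. Proofs of the main results

**Proof of Theorem A.** Apply Lemma 3 and Proposition 5. Let $\hat L\subseteq A^*$ consist of the words that have a solution of one of the patterns, together with $\varepsilon$ if $\varepsilon\in L(V)$. The last condition is decidable by Fact 4.

By Theorem 2 and Lemma 1, both $\hat L$ and its complement are U-languages. Proposition 12 gives $\varepsilon$-free unambiguous VASS for them. Moreover,
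$$L(V)=\pi(\mathrm{Ann}\cap\hat L),\qquad\Sigma^*\setminus L(V)=\pi(\mathrm{Ann}\setminus\hat L).$$
Take the products of these two VASS with a deterministic automaton for $\mathrm{Ann}$, and relabel by $\pi$. The results are unambiguous because $\pi$ is injective on $\mathrm{Ann}$. ∎

**Proof of Corollary B.** Theorem A gives closure under complement. It also gives closure under union, since the union of two unambiguous VASS is 2-ambiguous.

The inclusion $L(V')\subseteq L(V)$ says that $L(V')\cap(\Sigma^*\setminus L(V))$ is empty. This is a reachability question for a product VASS.

A language is regular exactly when a regular language separates it from its complement. Both are effectively VASS languages here, so the theorem of Keskin and Meyer (Fact 4) decides regularity. ∎

**Proof of Theorem C.** Turn the Parikh automaton into a VASS. For each linear set in the decomposition from Fact 3, append a chain of $\varepsilon$-transitions and $\varepsilon$-loops that subtracts the base and then the periods, in a fixed order. This preserves the number of accepting runs.

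No letter is read after these transitions. So, also after applying Lemma 3, every step is a single transition with nonnegative effect. By Proposition 5, no letter of $A$ consumes anything. Now repeat the proof of Theorem A, using the second statement of Proposition 12.

For a partially ordered automaton no annotation is needed. Take $A=\Sigma$ and $M$ trivial, and let $\tau$ count the length and the occurrences of each letter.

There are finitely many paths $t_1\cdots t_m$ without self-loops from the initial state to a final state. For each, consider the factorisations $w=u_0a_1u_1\cdots a_mu_m$ such that some accepting run reads each $a_i$ by $t_i$ and each $u_i$ by self-loops. This is a Presburger condition on the letter counts of the $2m+1$ factors, so it is a pattern. Different solutions give different accepting runs, so the pattern is bounded.

By Theorem 2 and Lemma 1, the language and its complement are U-languages. The last statement of Proposition 12 completes the proof. ∎

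## References

- [AK76] T. Araki, T. Kasami. Some decision problems related to the reachability problem for Petri nets. *Theoret. Comput. Sci.* 3, 1976.
- [BCC+26] M. Blondin, M. Cadilhac, B. Courchesne, L. Guillou, C. Mascle, I. Vialard. Population protocols over ordered agents. arXiv:2605.09937, 2026.
- [BCKN20] A. Bostan, A. Carayol, F. Koechlin, C. Nicaud. Weakly-unambiguous Parikh automata and their link to holonomic series. ICALP 2020.
- [BLS26] C. Bizière, J. Leroux, G. Sutre. A forward-only construction of semilinear inductive invariants for VAS. MFCS 2026. arXiv:2606.27166.
- [CFH20] W. Czerwiński, D. Figueira, P. Hofman. Universality problem for unambiguous VASS. CONCUR 2020.
- [CFM13] M. Cadilhac, A. Finkel, P. McKenzie. Unambiguous constrained automata. *Int. J. Found. Comput. Sci.* 24, 2013.
- [CH25] W. Czerwiński, P. Hofman. Language inclusion for boundedly-ambiguous vector addition systems is decidable. *Log. Methods Comput. Sci.* 21(1), 2025.
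- [CHZ18] W. Czerwiński, P. Hofman, G. Zetzsche. Unboundedness problems for languages of vector addition systems. ICALP 2018. arXiv:1802.06683.
- [CO25] W. Czerwiński, Ł. Orlikowski. Languages of boundedly-ambiguous vector addition systems with states. CONCUR 2025.
- [ES69] S. Eilenberg, M.-P. Schützenberger. Rational sets in commutative monoids. *J. Algebra* 13, 1969.
- [Ito69] R. Ito. Every semilinear set is a finite union of disjoint linear sets. *J. Comput. Syst. Sci.* 3, 1969.
- [KM24] E. Keskin, R. Meyer. On the separability problem of VASS reachability languages. arXiv:2401.16095, 2024.
- [Lam92] J.-L. Lambert. A structure to decide reachability in Petri nets. *Theoret. Comput. Sci.* 99, 1992.
- [Ler11] J. Leroux. Vector addition system reachability problem: a short self-contained proof. POPL 2011.
- [May81] E. W. Mayr. An algorithm for the general Petri net reachability problem. STOC 1981.
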